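\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathfrak M}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\Quot}{{\rm Quot}}
\newcommand{\W}{\widetilde}
\newcommand{\Xn}{X^{[n]}}

\begin{document}
\title[Euler numbers by double counting]
{On the Euler numbers of moduli spaces of curves and points:
a proof by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Li and Qin for the Euler
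numbers of the moduli spaces of $1$-dimensional subschemes in the
fiber class of a fibration by curves. The passage from local to global
is made by marking one point and exchanging the order of two Euler
integrals. The fibration need not be locally trivial.
\end{abstract}

\maketitle

\section{Introduction}

The conjectures of \cite{MNOP} on Donaldson-Thomas invariants led
Li and Qin \cite{LQ} to study the topological Euler numbers of Hilbert
schemes of curves in the following setting. Let $X$ be a smooth
projective complex variety of dimension $r \ge 2$, and let
$\mu: X \to S$ be a Zariski-locally trivial fibration over a smooth
variety, with smooth irreducible curves of genus $g$ as fibers.
Write $\beta \in H_2(X; \Z)$ for the fiber class. Let $\M_n$ be the
Hilbert scheme of $1$-dimensional closed subschemes $Z \subset X$ with
\[
[Z] = \beta, \qquad \chi(\cO_Z) = (1-g)+n,
\]
and let $\Xn$ be the Hilbert scheme of $n$ points on $X$.
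The purpose of this paper is to give a simpler proof of their main
result, Theorem~1.2 in \cite{LQ}.

\begin{theorem} \label{main'}
Let $P_r(n)$ and $\W P_r(n)$ count the $r$-dimensional and the punctual
$r$-dimensional partitions of $n$ (see Definition~\ref{part}). Then
\begin{equation} \label{formula}
\sum_{n=0}^{+\infty} \chi(\M_n) \, q^n
= \sum_{n=0}^{+\infty} \chi(\Xn) \, q^n \cdot \chi(S) \cdot
\left( \frac{\sum_{n=0}^{+\infty} \W P_r(n) \, q^n}
{\sum_{n=0}^{+\infty} P_r(n) \, q^n} \right)^{2-2g}.
\end{equation}
\end{theorem}

The proof in \cite{LQ} passes through virtual Hodge polynomials, an
\'etale comparison with a local model, and Cheah's combinatorial
method \cite{Che}. The simplest earlier proof that we know is due to
Gusein-Zade, Luengo and Melle-Hern\'andez \cite[Theorem~3]{GLM2}.
They trivialize $\mu$, use \'etale charts to identify the punctual
moduli spaces as the supporting point varies, and match the resulting
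labeled configuration spaces with the power structure on the
Grothendieck ring of varieties constructed in \cite{GLM1}.
Macdonald's formula for symmetric products and a count of torus-fixed
points then give (\ref{formula}). Related computations on $3$-folds,
based on maps to symmetric products, are in \cite{BK, Ric}.

These arguments keep track of all the isolated and embedded points of
a subscheme at once. Our idea is to look at only one of them.
Consider the length at $x \in X$ of a length-$n$ quotient of a sheaf
$E$, and integrate it, with respect to the Euler number, over both
the point and the quotient. Integrating first over the point gives $n$.
Integrating first over the quotient only requires splitting off the
part supported at a {\it fixed} point. Comparing the two answers gives
\[
\frac{F_E'}{F_E} = \int_X \frac{F_{E,x}'}{F_{E,x}} \, d\chi(x),
\]
where $F_E$ and $F_{E,x}$ are the global and punctual generating series.
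So the proof needs no symmetric products, configuration spaces or
power structures. Since the punctual spaces are examined one point at a
time, it also needs no \'etale charts and no local triviality, even of
$\mu$. The method is specific to Euler numbers: it does not give the
Hodge-theoretic and motivic refinements in \cite{LQ, GLM2}.

Marking a point to obtain a logarithmic derivative is a classical
device in enumeration. Its closest geometric use known to us is by
Gal \cite{Gal}, for configuration spaces of simplicial complexes.
The passage to Quot-schemes, the splitting of a quotient by support,
and the count of monomial ideals already occur in \cite{LQ}; we prove
the forms of them that we need. Our contribution is to replace the
rest of the argument by the double count in Proposition~\ref{key}.

Sect.~\ref{sect_euler} states the two standard facts on Euler numbers
that we use. Sect.~\ref{sect_moduli} relates $\M_n$ to Quot-schemes,
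Sect.~\ref{sect_red} contains the double count, and
Sect.~\ref{sect_act} evaluates the punctual series and finishes the proof.

\section{\bf Constructible functions and Euler numbers}
\label{sect_euler}

All schemes are separated and of finite type over $\C$, points are
closed points, and locally closed subsets carry their reduced structures.
A {\it constructible function} on a scheme $Y$ is a finite sum
$\varphi = \sum_i a_i 1_{Y_i}$ with $a_i \in \Z$ and $Y_i \subset Y$
locally closed. Its integral
$\int_Y \varphi \, d\chi = \sum_i a_i \chi(Y_i)$ is well defined by the
additivity of $\chi$. Power series are integrated coefficient by
coefficient.

\begin{enumerate}
\item[(i)] (Fubini's theorem; see \cite[Proposition~1]{Mac} and
\cite[Sect.~4.1]{Dim}.) If $f: Y \to W$ is a morphism and $\varphi$ is
constructible on $Y$, then $w \mapsto \int_{f^{-1}(w)} \varphi \, d\chi$
is constructible on $W$, and
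\begin{equation} \label{fubini}
\int_Y \varphi \, d\chi
= \int_W \Big( \int_{f^{-1}(w)} \varphi \, d\chi \Big) d\chi(w).
\end{equation}
In particular, $\chi$ is multiplicative on products and is preserved
by bijective morphisms.

\item[(ii)] (See \cite{BB}.) If an algebraic torus $T$ acts on a
projective scheme $Y$, then
\begin{equation} \label{torus}
\chi(Y) = \chi(Y^T).
\end{equation}
\end{enumerate}

\section{\bf The moduli spaces $\M_n$ and $\Quot^n(E)$}
\label{sect_moduli}

We work under a weaker hypothesis than that of Theorem~\ref{main'}.

\begin{assumption} \label{assumption}
$X$ is a smooth projective variety of dimension $r \ge 2$, and
$\mu: X \to S$ is a smooth morphism onto a smooth variety whose fibers
$C_s = \mu^{-1}(s)$ are irreducible curves of genus $g$.
The class $\beta$ and the spaces $\M_n$ are defined as before.
\end{assumption}

For a coherent sheaf $E$ on $X$, let $\Quot^n(E)$ be the projective
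scheme parametrizing the quotients $E \twoheadrightarrow Q$ of length
$n$ \cite{Gro}. Thus $\Quot^n(\cO_X) = \Xn$.

\begin{lemma} \label{base}
We have
$\displaystyle \chi(\M_n) = \int_S \chi\big(\Quot^n(I_{C_s})\big)\, d\chi(s)$.
\end{lemma}
\begin{proof}
The variety $S$ is complete, so the injective morphism $s \mapsto C_s$
to the Hilbert scheme of $X$ is finite. Hence $S$ has an ample
divisor $H$. If $Z \in \M_n$, then $\mu^*H \cdot [Z] = 0$, so every
irreducible curve in $Z$ is a fiber. Comparing the degrees of $[Z]$
and $\beta$ shows that $Z$ contains exactly one fiber $C_s$, with
multiplicity one. Therefore $I_{C_s}/I_Z$ has finite length, equal to
$\chi(\cO_Z) - (1-g) = n$. Conversely, the kernel of any length-$n$
quotient of $I_{C_s}$ defines a point of $\M_n$.

The set $\Gamma = \{(Z, s) \mid \dim (Z \cap C_s) = 1\}$ is closed in
$\M_n \times S$ by the semicontinuity of fiber dimension, and we have
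just seen that it projects bijectively onto $\M_n$. The kernel of the
universal quotient of $I_{C_s}$ defines a flat family of subschemes,
since an extension of flat sheaves is flat. This gives a bijective
morphism from $\Quot^n(I_{C_s})$ to the fiber of $\Gamma$ over $s$.
Now apply (\ref{fubini}) to $\Gamma \to S$.
\end{proof}

\section{\bf Reduction to a single point}
\label{sect_red}

Fix a coherent sheaf $E$ on $X$. For $Q \in \Quot^n(E)$ and $x \in X$,
let $\ell(Q, x)$ be the length of the stalk $Q_x$. This stalk is killed
by $\m_x^n$, so
\[
\ell(Q, x) = \dim_\C Q/\m_x^n Q.
\]
The function $\ell$ is upper semicontinuous, hence constructible.
Indeed, let $\Delta_n \subset X \times X$ be defined by the $n$-th power
of the ideal of the diagonal, let
$p_1, p_2: \Quot^n(E) \times \Delta_n \to \Quot^n(E) \times X$ be the
two projections, and let $\mathcal Q$ be the universal quotient.
As $p_1$ is finite, $p_{1*}p_2^*\mathcal Q$ is a coherent sheaf with
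fiber $Q/\m_x^n Q$ at $(Q, x)$.

\begin{definition}
Let $A^n_x$ and $B^n_x$ be the closed and the open subset of
$\Quot^n(E)$ on which $\ell(Q, x) = n$ and $\ell(Q, x) = 0$ respectively.
Define three series in $1 + q\Z[[q]]$:
\[
F_E = \sum_{n} \chi\big(\Quot^n(E)\big) q^n, \quad
F_{E,x} = \sum_{n} \chi(A^n_x) \, q^n, \quad
G_{E,x} = \sum_{n} \chi(B^n_x) \, q^n.
\]
\end{definition}

\begin{proposition} \label{key}
With the prime denoting $d/dq$, we have
\[
\frac{F_E'}{F_E} = \int_X \frac{F_{E,x}'}{F_{E,x}} \, d\chi(x).
\]
\end{proposition}
\begin{proof}
Fix $x \in X$. The direct sum of two quotients of $E$ with disjoint
supports is again a quotient of $E$. Applied to the universal
quotients, this gives a morphism
\[
A^a_x \times B^b_x \longrightarrow
\{ Q \in \Quot^{a+b}(E) \mid \ell(Q, x) = a \}.
\]
It is bijective, because a sheaf of finite length is uniquely the sum
of a part supported at $x$ and a part supported away from $x$.
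So the target has Euler number $\chi(A^a_x)\chi(B^b_x)$.
Summing over $a, b \ge 0$ with weight $q^{a+b}$ gives
$F_E = F_{E,x} G_{E,x}$. Summing with weight $a q^{a+b}$ gives
\begin{equation} \label{count}
\sum_n q^n \int_{\Quot^n(E)} \ell(Q, x) \, d\chi(Q)
= q F_{E,x}' G_{E,x} = q F_E \cdot \frac{F_{E,x}'}{F_{E,x}}.
\end{equation}
By Fubini's theorem, the coefficients of the left side, and hence
those of $F_{E,x}'/F_{E,x}$, are constructible in $x$.

Now integrate (\ref{count}) over $X$, and use (\ref{fubini}) on
$\Quot^n(E) \times X$ to exchange the two integrals. Since
\[
\int_X \ell(Q, x) \, d\chi(x) = \sum_{x \in X} \ell(Q, x) = n
\]
for every $Q \in \Quot^n(E)$, the left side becomes $qF_E'$.
Divide by $qF_E$.
\end{proof}

\section{\bf Torus actions on the punctual spaces $A^n_x$}
\label{sect_act}

\begin{definition} \label{part}
Order $(\Z_{\ge 0})^{r-1}$ componentwise. An {\it $r$-dimensional
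partition} of $n$ is a weakly decreasing function $i \mapsto n_i$ from
$(\Z_{\ge 0})^{r-1}$ to $\Z_{\ge 0}$ with $\sum_i n_i = n$.
A {\it punctual} one is such a function on
$(\Z_{\ge 0})^{r-1} - \{0\}$. Denote their numbers by $P_r(n)$ and
$\W P_r(n)$, and put
\[
P = \sum_{n=0}^{+\infty} P_r(n) \, q^n, \qquad
\W P = \sum_{n=0}^{+\infty} \W P_r(n) \, q^n.
\]
\end{definition}

\begin{lemma} \label{local}
Let $C \subset X$ be a smooth closed curve or the empty set, and let
$E = I_C$. Then $F_{E,x} = P$ for $x \notin C$, and $F_{E,x} = \W P$
for $x \in C$.
\end{lemma}
\begin{proof}
Choose coordinates $\widehat{\cO}_{X,x} = \C[[z_1, \ldots, z_r]]$ in which
the ideal $J$ of $C$ is $(1)$ if $x \notin C$, and
$(z_1, \ldots, z_{r-1})$ if $x \in C$. The points of $A^n_x$ are exactly
the length-$n$ quotients of the finite-dimensional module
$V = E/\m_x^n E = J/\m_x^n J$. So $A^n_x = \Quot^n(V)_{\rm red}$ is the
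locus of submodules in the Grassmannian of codimension-$n$ subspaces
of $V$.

The torus $(\C^*)^r$ acts on this locus by rescaling the coordinates.
The monomials in $V$ form a basis of eigenvectors with distinct
characters, so the fixed points are the monomial ideals $I \subset J$
with $\dim_\C J/I = n$. Such an ideal is described by the integers
\[
n_i = \min \{ k \mid z^i z_r^k \in I \}, \qquad \text{where }
z^i = z_1^{i_1} \cdots z_{r-1}^{i_{r-1}} \in J.
\]
Being an ideal means that $i \mapsto n_i$ is weakly decreasing, and
having colength $n$ in $J$ means that $\sum_i n_i = n$. The condition
$z^i \in J$ holds for all $i$ if $x \notin C$, and exactly for $i \ne 0$
if $x \in C$. Hence there are $P_r(n)$ or $\W P_r(n)$ fixed points
respectively, and (\ref{torus}) applies.
\end{proof}

\begin{theorem} \label{main}
Formula (\ref{formula}) holds under Assumption~\ref{assumption}.
In particular, Theorem~\ref{main'} holds.
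\end{theorem}
\begin{proof}
A series with constant term $1$ is determined by its logarithmic
derivative. So Proposition~\ref{key} and Lemma~\ref{local} give
\[
F_{I_C} = P^{\chi(X) - \chi(C)} \cdot \W P^{\chi(C)}.
\]
For $C = \emptyset$, this recovers the formula
$\sum_n \chi(\Xn) q^n = P^{\chi(X)}$ of G\"ottsche and Cheah
\cite{Got, Che}. For $C = C_s$, it therefore reads
\[
F_{I_{C_s}} = \sum_{n=0}^{+\infty} \chi(\Xn) \, q^n \cdot
\big( \W P / P \big)^{2-2g}.
\]
The right side does not depend on $s$. By Lemma~\ref{base}, its
product with $\chi(S)$ is $\sum_n \chi(\M_n) q^n$.
\end{proof}

\begin{remark}
Separately from the theorem, Li and Qin show that
$\W P/P = (1-q)^{2-r}$ for $r \le 3$, and conjecture this for all $r$
\cite[Conjecture~7.4]{LQ}. This substitution cannot be made in
(\ref{formula}) when $r = 4$. To see this, sort the colength-$4$
monomial ideals in $J = (z_1, z_2, z_3)$ by the linear monomials they omit.
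Those omitting only $z_1$ correspond to the $5$ ordinary partitions
of $4$. Those omitting only $z_1, z_2$ also omit either two of
$z_1^2, z_1z_2, z_2^2, z_1z_4, z_2z_4$, or one of
$z_1^3, z_2^3, z_1z_4^2, z_2z_4^2$ and its quadratic divisor in $J$;
there are $14$ of them. Those omitting $z_1, z_2, z_3$ also omit one of
the $9$ quadratic monomials in $J$. So
$\W P_4(4) = 3 \cdot 5 + 3 \cdot 14 + 9 = 66$. On the other hand,
$P = 1 + q + 4q^2 + 10q^3 + 26q^4 + \cdots$, and the coefficient of
$q^4$ in $P/(1-q)^2$ is $67$.
\end{remark}

\end{document}
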